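\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\PAut}{\Sigma\mathrm{PAut}}
\newcommand{\POut}{\Sigma\mathrm{POut}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
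\newtheorem{nota}[teo]{Remark}

\title{A linearity dichotomy for pure symmetric automorphism groups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pure symmetric outer automorphism group of a right-angled Artin group either contains the McCool group $\PAut(F_3)$ or is linear. In the second case it embeds in a compact Lie group and has faithful representations in every characteristic. The same holds for the pure symmetric automorphism group, and in both cases the alternative can be read off from the defining graph. Whether $\PAut(F_3)$ itself is linear is left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite simplicial graph and $A_\G$ the associated right-angled Artin group (RAAG). We write $\PAut(A_\G)$ for the group of automorphisms that send every vertex to one of its conjugates, and $\POut(A_\G)$ for its quotient by $\Inn(A_\G)$. These are the {\sl pure symmetric} automorphism and outer automorphism groups. For a free group $F_n$ they are known as McCool groups \cite{McC}. They are generated by partial conjugations \cite{Lau}, and finite presentations were found by Toinet \cite{Toi} and Koban--Piggott \cite{KP}. Ardaiz Gal\'e and Mart\'inez P\'erez \cite{AM} built a contractible complex on which $\POut(A_\G)$ acts with free abelian stabilizers. With it they computed the cohomological dimension, and the complex has since been applied to the cohomology and the $\Sigma$-invariants of these groups \cite{Ard,AEM}.

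One basic question that this cohomological approach does not reach is whether the groups are linear. RAAGs are linear \cite{HW}, whereas $\Aut(F_n)$ is not for $n\geq3$ \cite{FP}. For McCool groups the question is a long-standing one, see \cite{Bar}, and for general graphs it is discussed by Aramayona and Mart\'inez-P\'erez in \cite{ArM}. A positive answer is known when the group is itself a RAAG. This happens for $\PAut(A_\G)$ exactly when $\G$ has no separating intersection of links (SIL) \cite{CRSV,KP}, and for $\POut(A_\G)$ under a condition due to Day and Wade \cite{DW}. In general, \cite{ArM} provides a homomorphism from $\PAut(A_\G)$ to the product of a RAAG and copies of $F_2\times F_2$, but it need not be injective.

In this paper we prove linearity in all the cases where the group does not contain $\PAut(F_3)$, and we determine these cases. Three vertices of $\G$ form a {\sl SIL triple} if they lie in three different connected components of $\G-Z$, where $Z$ is the intersection of their links (compare \cite{SS}). We say that they form a {\sl McCool triple} if moreover $\G-Z$ has at least four connected components.

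\begin{teoA}
If $\G$ has no McCool triple, then $\POut(A_\G)$ embeds in a compact Lie group, and for every prime $p$ it is linear over a field of characteristic $p$. If $\G$ has a McCool triple, then $\POut(A_\G)$ contains $\PAut(F_3)$.
\end{teoA}

\begin{teoB}
The statement of Theorem A holds for $\PAut(A_\G)$, with SIL triples in place of McCool triples.
\end{teoB}

For example, $\POut(A_\G)$ is linear for every connected graph with no vertex of valence greater than three. Both theorems come from a structural result. Let $\cC$ be the smallest class of groups that contains $\Z$ and is closed under taking subgroups, finite direct products and amalgamated products over a common retract. We prove that all groups in $\cC$ are linear in the strong sense of Theorem A, and we obtain:

\begin{teoC}
The following are equivalent:
\begin{itemize}
\item[i)] $\G$ has no McCool triple,
\item[ii)] $\POut(A_\G)$ belongs to $\cC$,
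\item[iii)] $\POut(A_\G)$ has no subgroup isomorphic to $\PAut(F_3)$.
\end{itemize}
The same is true for $\PAut(A_\G)$, with SIL triples in place of McCool triples.
\end{teoC}

This falls short of a full solution of the linearity problem: we do not decide whether $\PAut(F_3)$ is linear. If it is not, then Theorems A and B classify the graphs with linear pure symmetric groups. If it is, then graphs with a McCool triple, respectively a SIL triple, remain to be treated. In either event, Theorem C shows that the constructions of this paper cannot be taken any further.

Some of our tools are variations on known ideas. Making a representation of an amalgam faithful by conjugating one factor by a generic matrix is the method of Shalen \cite{Sha}. Amalgams over retracts were used for graph products by Hsu and Wise \cite{HW}, and the linearity of graph products is studied in \cite{BN}. The homomorphisms in Section \ref{sec:outer} are in the spirit of the projection and restriction maps of Charney--Vogtmann \cite{CV} and Day--Wade \cite{DW2}. The normal series used there is close to the series with RAAG quotients of Mart\'inez-P\'erez and Mendon\c{c}a \cite{MPM}. Such a series does not imply linearity, since the non-linear group of \cite{FP} is poly-free. What we add is an embedding in a direct product, together with an amalgam decomposition of each factor.

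\medskip

The paper is organized as follows. Section \ref{sec:pure} fixes the notation and recalls the presentation of $\POut(A_\G)$. In Section \ref{sec:amalgams} we represent the groups in $\cC$. Sections \ref{sec:splittings} and \ref{sec:outer} show that $\PAut(A_\G)$ and $\POut(A_\G)$ belong to $\cC$ under the stated hypotheses. Section \ref{sec:McCool} deals with the group $\PAut(F_3)$ and completes the proofs of Theorems A, B and C. Section \ref{sec:applications} contains applications.

\section{Pure symmetric automorphisms of RAAGs}\label{sec:pure}

We identify a set of vertices of $\G$ with the subgraph that it induces. For such a set $X$, we denote by $\partial X$ the set of vertices outside $X$ that are adjacent to some vertex of $X$, and by $A_X$ the subgroup generated by $X$. The inner automorphism $g\mapsto aga^{-1}$ is denoted $\ad(a)$. We use without comment that the centralizer of a vertex $v$ is $A_{\st(v)}$, and that the center of a RAAG is generated by the vertices adjacent to all the others.

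\subsection{Components}

\begin{defi}[Components and centers]
A {\sl component of a vertex} $v$ is a connected component of $\G-\st(v)$. If $w\notin\st(v)$, the component of $v$ that contains $w$ is called {\sl dominant} with respect to $w$. A {\sl center} of a set of vertices $Z$ is a vertex outside $Z$ that is adjacent to every vertex of $Z$.
\end{defi}

Three centers of $Z$ that lie in different connected components of $\G-Z$ have no common neighbor outside $Z$. So they form a SIL triple, and every SIL triple arises in this way. Item ii) of the next lemma is \cite[Lemma 2.1]{DW}.

\begin{lem}\label{lem:comp}
Let $v$ be a vertex.
\begin{itemize}
\item[i)] A non-empty connected set $X$ is a component of $v$ if and only if $v\notin X\cup\partial X$ and $\partial X\subseteq\lk(v)$.
\item[ii)] Let $w\notin\st(v)$ and let $X$ be a component of $v$ with $w\notin X$. Then either $X$ is a component of $w$, or it lies in the component of $w$ that contains $v$.
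\item[iii)] Let $X,Y$ be components of $v$. If $Y$ is also a component of some $w\in X$, then $\partial Y\subseteq\partial X$. If equality holds, then $v$ and $w$ are centers of $\partial X$.
\end{itemize}
\end{lem}
\begin{proof}
Item i) restates the definition. In ii) we have $w\notin X\cup\partial X$. If $X$ is not a component of $w$, there is some $z\in\partial X$ outside $\st(w)$, and then $X\cup\{z,v\}$ is connected and misses $\st(w)$. In iii), item i) gives $\partial Y\subseteq\lk(v)\cap\lk(w)$. A vertex of this intersection is adjacent to $w\in X$ and does not belong to $X$.
\end{proof}

\subsection{Generators and relations}

If $X$ is a component of $v$, the {\sl partial conjugation} $C^v_X$ sends $u$ to $vuv^{-1}$ for $u\in X$ and fixes the other vertices. The product of the $C^v_X$ over all components of $v$ is $\ad(v)$. We use the presentation of Koban and Piggott in the form given in \cite[Section 3]{AM}. For $w\notin\st(v)$, a non-dominant component of $v$ is {\sl shared} if it is a component of $w$, and {\sl subordinate} otherwise.

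\begin{teo}[\cite{Lau,Toi,KP}]\label{teo:KP}
The group $\PAut(A_\G)$ is generated by the $C^v_X$ with the following defining relations:
\begin{itemize}
\item[i)] $[C^v_X,C^w_Y]=1$ if $w\in\st(v)$;
\item[ii)] $[C^v_X,C^w_Y]=1$ if $w\notin\st(v)$, and either $X,Y$ are shared and distinct or one of them is subordinate;
\item[iii)] $[C^v_XC^v_D,C^w_X]=1$ if $w\notin\st(v)$, $X$ is shared and $D$ is dominant.
\end{itemize}
\end{teo}

Let $c^v_X$ be the class of $C^v_X$ in $\POut(A_\G)$.

\begin{lem}\label{lem:pres}
The group $\POut(A_\G)$ is generated by the $c^v_X$ with defining relations
\begin{itemize}
\item[(R1)] $\prod_Xc^v_X=1$ for each $v$, where $X$ runs over the components of $v$;
\item[(R2)] $[c^v_X,c^w_Y]=1$ if $w\in\st(v)$;
\item[(R3)] $[c^v_X,c^w_Y]=1$ if $w\notin\st(v)$, $w\notin X$, $v\notin Y$ and $X\neq Y$.
\end{itemize}
\end{lem}
\begin{proof}
We obtain a presentation by adding (R1) to Theorem \ref{teo:KP}, and (R2) and (R3) are among its relations. Conversely, (R1) expresses a dominant generator as a product of inverses of the non-dominant generators of the same vertex. After this substitution, relations ii) and iii) follow from (R2) and (R3).
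\end{proof}

Let $T_v$ be the free abelian group with basis $e_X$ indexed by the components of $v$, modulo the sum of the basis elements. It is a free abelian group. By Lemma \ref{lem:pres}, the rule $c^v_X\mapsto e_X\in T_v$ defines a homomorphism
$$\alpha:\POut(A_\G)\longrightarrow\bigoplus_vT_v.$$

\begin{defi}[Projections]
For a set of vertices $S$, the retraction $A_\G\to A_S$ kills the vertices outside $S$. Its kernel is preserved by pure symmetric automorphisms, so it induces a homomorphism $\PAut(A_\G)\to\PAut(A_S)$. The image of a subgroup $H$ is denoted $H_S$, and the image of the whole group $\PAut(A_\G)$ is denoted $P_S$.
\end{defi}

The group $P_S$ contains $\Inn(A_S)$. It is generated by the automorphisms that conjugate $X\cap S$ by $v$, where $v\in S$ and $X$ is a component of $v$ in $\G$.

\section{Amalgams over retracts}\label{sec:amalgams}

\begin{defi}[Split amalgams and the class $\cC$]
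Let a group $G_0$ act on groups $N_1$ and $N_2$, and put $G_i=N_i\rtimes G_0$. The group
$$G_1*_{G_0}G_2=(N_1*N_2)\rtimes G_0$$
is a {\sl split amalgam} of $G_1$ and $G_2$. We denote by $\cC$ the smallest class of groups that contains $\Z$ and is closed under isomorphisms, subgroups, finite direct products and split amalgams.
\end{defi}

All the groups in $\cC$ are countable.

\begin{teo}\label{teo:linear}
Let $G\in\cC$. Then
\begin{itemize}
\item[i)] $G$ embeds in a unitary group $\mathrm U(d)$, and
\item[ii)] for every prime $p$ there is a finite-dimensional representation of $G$ over a field of characteristic $p$ in which only the identity of $G$ has unipotent image. In particular it is faithful.
\end{itemize}
\end{teo}
\begin{proof}
Both properties hold for $\Z$ and pass to subgroups and finite direct products. So let $G=(N_1*N_2)\rtimes G_0$ be countable, and assume that $G_1$ and $G_2$ have the property under consideration. The group $Q=(N_1\times N_2)\rtimes G_0$ embeds in $G_1\times G_2$, so it has a representation $\rho:Q\to\GL(U)$ with that property. Put $d=\dim U$ and let $r:Q\to G_0$ be the retraction.

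In each case we will construct a $Q$-module $W$ and an invertible operator $\tau$ on $W$ that commutes with $G_0$. Then there is a representation $\sigma$ of $G$ on $W$ that agrees with the given action on $G_1$, and with its conjugate by $\tau$ on $G_2$. The natural map $G\to Q$ is injective on $G_1$ and on $G_2$, so $\rho$ takes care of the elements conjugate into these subgroups. Every other element is conjugate to one of the form
\begin{equation}\label{eq:word}
g=a_1b_1\cdots a_mb_m\,g_0,\qquad m\geq1,\quad 1\neq a_j\in N_1,\quad 1\neq b_j\in N_2,\quad g_0\in G_0,
\end{equation}
and $\sigma(g)=a_1\tau b_1\tau^{-1}\cdots a_m\tau b_m\tau^{-1}g_0$. We will show that $\tr\,\sigma(g)\neq\dim W$ for all these $g$. Then $\rho\oplus\sigma$ is the required representation of $G$.

For i), let $W=\End(U)\oplus\C e$ be an orthogonal sum, where $e$ is a unit vector and $\End(U)$ carries the Hilbert--Schmidt product. Let $q\in Q$ fix $e$ and send $B\in\End(U)$ to $\rho(q)B\rho(r(q))^{-1}$. This action is unitary, and $G_0$ fixes the orthonormal vectors
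$$u_\pm=\tfrac1{\sqrt2}\left(\tfrac1{\sqrt d}\,\mathrm{id}\pm ie\right).$$
For $1\neq n\in N_1\times N_2$ we have
\begin{equation}\label{eq:pairing}
\langle nu_+,u_-\rangle=\langle nu_-,u_+\rangle=\tfrac12\left(\tfrac1d\,\tr\,\rho(n)-1\right)\neq0,
\end{equation}
because the only matrix in $\mathrm U(d)$ with trace $d$ is the identity. Let $E_\pm$ be the orthogonal projections onto $\C u_\pm$, and for $|z|=1$ put
$$\tau=1+(z-1)E_++(z^{-1}-1)E_-.$$
The trace of $\sigma(g)$ is a Laurent polynomial in $z$. Its coefficient of $z^{2m}$ is
$$\tr\left(a_1E_+b_1E_-\cdots a_mE_+b_mE_-g_0\right)=\prod_{j=1}^m\langle a_ju_+,u_-\rangle\langle b_ju_-,u_+\rangle,$$
which is not zero by (\ref{eq:pairing}). So for all but countably many $z$, no element (\ref{eq:word}) has trace $\dim W$.

For ii), adjoin two indeterminates $s$ and $\xi$ to the field of definition of $\rho$, and call the resulting field $K$. Let
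$$W=K\oplus\bigoplus_{k=0}^d\End(\Lambda^kU),$$
where $Q$ acts trivially on the first summand and by the same rule as before on the others. The group $G_0$ fixes the vector $u=(1,\mathrm{id},\ldots,\mathrm{id})$ and the linear form
$$\varphi(c,B_0,\ldots,B_d)=\sum_{k=0}^d(-1)^ks^{d-k}\,\tr\,B_k-(s-1)^dc.$$
For $n\in N_1\times N_2$ we get $\varphi(nu)=\det(s-\rho(n))-(s-1)^d$, and this vanishes if and only if $n=1$. Put $\tau(w)=w+\xi\varphi(w)u$. As $\varphi(u)=0$, its inverse is obtained by changing the sign of $\xi$. The trace of $\sigma(g)$ is a polynomial in $\xi$ whose coefficient of $\xi^{2m}$ is $(-1)^m\prod_j\varphi(a_ju)\varphi(b_ju)\neq0$. Hence it is different from $\dim W$.
\end{proof}

\section{Invariant splittings}\label{sec:splittings}

\begin{defi}[Invariant splitting]
A {\sl splitting} of a set of vertices $S$ is a partition $S=L\sqcup Z\sqcup R$ such that $L$ and $R$ are non-empty and no edge joins them. Let $\Inn(A_S)\leq H\leq\PAut(A_S)$. The splitting is {\sl $H$-invariant} if every element of $H$ is the product of an inner automorphism and an automorphism that maps each of $A_{L\cup Z}$ and $A_{R\cup Z}$ onto itself.
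\end{defi}

Since $\Inn(A_S)$ is normal, it is enough to check invariance on a generating set of $H$. Invariance passes to subgroups of $H$ that contain $\Inn(A_S)$.

\begin{prop}\label{prop:induction}
Let $\Inn(A_S)\leq H\leq\PAut(A_S)$. Assume that every subset $S'\subseteq S$ that does not span a complete graph has an $H_{S'}$-invariant splitting. Then $H\in\cC$.
\end{prop}
\begin{proof}
We argue by induction on $|S|$. If $S$ spans a complete graph, then $H$ is trivial. Otherwise let $S=L\sqcup Z\sqcup R$ be an $H$-invariant splitting. By induction, $H_{L\cup Z}$ and $H_{R\cup Z}$ belong to $\cC$.

Let $G_0\leq H$ be the subgroup that preserves both $A_{L\cup Z}$ and $A_{R\cup Z}$. Its elements are determined by their restrictions to these two subgroups. So $G_0$ embeds in $H_{L\cup Z}\times H_{R\cup Z}$ and belongs to $\cC$.

Let $N$, $N_1$ and $N_2$ be the kernels of the retractions of $A_S$, $A_{L\cup Z}$ and $A_{R\cup Z}$ onto $A_Z$. Then
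$$A_S=A_{L\cup Z}*_{A_Z}A_{R\cup Z}=(N_1*N_2)\rtimes A_Z,$$
so $N=N_1*N_2$, and $G_0$ preserves $N_1$ and $N_2$. The center of $A_S$ lies in $A_Z$, so we may identify $N$ with a normal subgroup of $H$ consisting of inner automorphisms. Conjugation by an element of $A_Z$ belongs to $G_0$, hence invariance of the splitting gives $H=NG_0$.

Each factor of the above amalgam properly contains $A_Z$. It therefore fixes a single vertex of the Bass--Serre tree and is its own normalizer. Consequently $N\cap G_0\subseteq N\cap A_Z=1$, and
$$H=(N_1*N_2)\rtimes G_0.$$

It remains to see that $N_1\rtimes G_0$ and $N_2\rtimes G_0$ belong to $\cC$. Write $[n]\in\Z^S$ for the image of $n$ in the abelianization of $A_S$, on which $H$ acts trivially. The map
$$N_1\rtimes G_0\longrightarrow H_{L\cup Z}\times G_0\times\Z^S,\qquad (n,\phi)\longmapsto\left(\ad(n)\,\phi|_{A_{L\cup Z}},\ \phi,\ [n]\right)$$
is a homomorphism. If $(n,\phi)$ is in its kernel, then $\phi=1$ and $n$ is central in $A_{L\cup Z}$. The center embeds in the abelianization, so $n=1$. Thus $N_1\rtimes G_0\in\cC$, and the argument for $N_2$ is the same.
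\end{proof}

In the next lemma, components and SIL triples refer to the ambient graph $\G$, and not to the subgraph $S$.

\begin{lem}\label{lem:splitting}
Let $S$ be a set of vertices that contains no SIL triple and does not span a complete graph. Then $S$ has a $P_S$-invariant splitting.
\end{lem}
\begin{proof}
Choose $v\in S$ with $S\not\subseteq\st(v)$, and let $\mathcal X$ be the set of components of $v$ that meet $S$. Call $X\in\mathcal X$ {\sl terminal} if no member of $\mathcal X$ is a component of a vertex of $X\cap S$.

We first check that there is a terminal member. Take $X\in\mathcal X$ with $\partial X$ minimal under inclusion. If $X$ is not terminal, some $Y\in\mathcal X$ is a component of a vertex $w\in X\cap S$. By Lemma \ref{lem:comp} iii) and minimality, $\partial Y=\partial X$, and $v,w$ are centers of this set. If $Y$ is not terminal either, the same argument gives a center $w'\in Y\cap S$. Now $X$ and $Y$ are different connected components of $\G-\partial X$, and neither contains $v$. So $v,w,w'$ is a SIL triple in $S$, a contradiction.

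Let $X$ be terminal and put
$$R=S\cap X,\qquad Z=S\cap\partial X,\qquad L=S-(X\cup\partial X).$$
This is a splitting, as $v\in L$. We claim:
\begin{itemize}
\item[a)] for $u\in L$, the set $(R\cup Z)-\st(u)$ lies in a single component of $u$;
\item[b)] for $w\in R$, the set $(L\cup Z)-\st(w)$ lies in a single component of $w$.
\end{itemize}
For a), note that $X$ misses $\st(u)$, so $(X\cup\partial X)-\st(u)$ is connected. For b), let $u\in(L\cup Z)-\st(w)$. If $u\in\st(v)$, then $u$ and $v$ lie in the same component of $w$. Otherwise $u$ belongs to some $Y\in\mathcal X$ different from $X$. As $X$ is terminal, $Y$ is not a component of $w$, and Lemma \ref{lem:comp} ii) gives the same conclusion.

Now consider a generator of $P_S$ that conjugates some vertices by $u\in S$. If $u\in Z$, it preserves both $A_{L\cup Z}$ and $A_{R\cup Z}$. If $u\in L$, then by a) we may compose it with a power of $\ad(u)$ so that it fixes $R\cup Z$ pointwise. The resulting automorphism also preserves $A_{L\cup Z}$. If $u\in R$, we use b) in the same way.
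\end{proof}

Since $(P_S)_{S'}=P_{S'}$ for $S'\subseteq S$, the two previous results give:

\begin{prop}\label{prop:aut}
If $S$ contains no SIL triple, then $P_S\in\cC$. In particular, if $\G$ has no SIL triple, then $\PAut(A_\G)\in\cC$.
\end{prop}

\section{The outer group}\label{sec:outer}

Throughout this section $\G$ has no McCool triple and $G=\POut(A_\G)$. We are going to embed $G$ in a finite product of groups to which Proposition \ref{prop:induction} applies. A {\sl component} will mean a component of some vertex. For a component $X$, we let $S(X)$ be the set of all the vertices that have $X$ as a component.

\begin{lem}\label{lem:SX}
The set $S(X)$ contains no SIL triple.
\end{lem}
\begin{proof}
Suppose that it contains one, and let $Z$ be the intersection of the three links. Then $\partial X\subseteq Z$ and $X\cap Z=\emptyset$. So $X$ is a connected component of $\G-Z$ that contains none of the three vertices, and they form a McCool triple.
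\end{proof}

\subsection{A normal series}

\begin{defi}[Triads]
If there is a SIL triple with intersection of links $Z$, then $\G-Z$ has exactly three connected components $X_1,X_2,X_3$. We call $\{X_1,X_2,X_3\}$ a {\sl triad}, and we read its indices modulo $3$. We denote by $L_i$ the set of centers of $Z$ that lie in $X_i$.
\end{defi}

Each $X_i$ is a component with $\partial X_i=Z$, so a component belongs to at most one triad. By Lemma \ref{lem:comp} i) we have $S(X_i)=L_{i+1}\cup L_{i+2}$. The components of a vertex $v\in L_i$ are $X_{i+1}$, $X_{i+2}$ and possibly some subsets of $X_i$.

\begin{defi}[Arrows and steps]
We write $X\to Y$ if $X$ and $Y$ are components of a common vertex and $X\cap S(Y)\neq\emptyset$. This forces $X\neq Y$. A {\sl step} is either a triad or a set $\{X\}$, where $X$ is a component that belongs to no triad.
\end{defi}

We number the steps $\Omega_1,\ldots,\Omega_\ell$ by increasing size of $\partial X$. Among steps with the same size, we list first those where $X$ contains no center of $\partial X$.

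\begin{lem}\label{lem:order}
If $X\to Y$, then either $Y$ is in an earlier step than $X$, or both belong to the same triad.
\end{lem}
\begin{proof}
Let $X,Y$ be components of $v$ and let $w\in X\cap S(Y)$. By Lemma \ref{lem:comp} iii), $\partial Y\subseteq\partial X$, and we may assume that equality holds. Then $v$ and $w$ are centers of $\partial X$. If $Y$ contains no center of $\partial X$, it is in an earlier step. If it contains a center $w'$, then $v,w,w'$ is a SIL triple and $X,Y$ belong to its triad.
\end{proof}

Let $M_k\leq G$ be generated by the $c^v_X$ with $X\in\Omega_1\cup\cdots\cup\Omega_k$. Thus $M_0=1$ and $M_\ell=G$.

\begin{lem}\label{lem:normal}
Each $M_k$ is normal in $G$.
\end{lem}
\begin{proof}
Let $c^v_X$ be one of the generators of $M_k$ and let $w$ be a vertex. If $w\in\st(v)$, all the $c^w_Y$ commute with $c^v_X$. So assume $w\notin\st(v)$. By (R1) it is enough to show that each $c^w_Y$ with $v\notin Y$ either commutes with $c^v_X$ or belongs to $M_k$.

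If $Y$ is not a component of $v$, then $c^w_Y$ commutes with $c^v_X$ by (R1) and (R3). Suppose that $Y$ is a component of $v$. If $w\notin X$, then either $X=Y$ or (R3) applies. If $w\in X$, then $X\to Y$, and $c^w_Y\in M_k$ by Lemma \ref{lem:order}.
\end{proof}

\subsection{A homomorphism for each step}

\begin{lem}\label{lem:single}
Let $\Omega_k=\{X\}$ and $S=S(X)$. There is a homomorphism $\pi_k:G\to P_S$ that kills $M_{k-1}$ and satisfies $\pi_k(c^v_X)=\ad(v)^{-1}$ for all $v\in S$. Moreover $P_S\in\cC$.
\end{lem}
\begin{proof}
Fix $x\in X$. Every element of $G$ has a representative that fixes $x$, and it is unique up to conjugation by an element of $A_{\st(x)}$. As $\st(x)\cap S=\emptyset$, the image of this representative in $P_S$ is well defined. This gives a homomorphism $\pi_k$.

If $v\notin S$, then $\pi_k(c^v_Y)=1$. Let $v\in S$. The class $c^v_X$ is represented by $\ad(v)^{-1}C^v_X$, and $X\cap S=\emptyset$, so $\pi_k(c^v_X)=\ad(v)^{-1}$. For $Y\neq X$, the automorphism $\pi_k(c^v_Y)$ conjugates $Y\cap S$ by $v$. If this set is not empty, then $Y\to X$, so $Y$ is in a later step by Lemma \ref{lem:order}. Hence $\pi_k$ kills $M_{k-1}$. The last assertion follows from Lemma \ref{lem:SX} and Proposition \ref{prop:aut}.
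\end{proof}

Now let $\Omega_k=\{X_1,X_2,X_3\}$ be a triad and put $S=L_1\cup L_2\cup L_3$, so that $A_S=A_{L_1}*A_{L_2}*A_{L_3}$. For $v\notin S$ we put $\pi_k(c^v_Y)=1$. For $v\in L_i$ we define automorphisms of $A_S$ by
\begin{equation}\label{eq:triad}
\pi_k(c^v_Y)=\begin{cases}
\ad(v)^{-1}&\text{if }Y=X_{i+1},\\
\text{conjugation of }S-L_i\text{ by }v&\text{if }Y=X_{i+2},\\
\text{conjugation of }Y\cap L_i\text{ by }v&\text{if }Y\subseteq X_i.
\end{cases}
\end{equation}
In the last two cases the remaining vertices of $S$ are fixed. The asymmetry between $X_{i+1}$ and $X_{i+2}$ is what turns the outer automorphisms attached to the triad into inner automorphisms of $A_S$.

\begin{lem}\label{lem:triad}
These formulas define a homomorphism $\pi_k:G\to\PAut(A_S)$. It kills $M_{k-1}$ and its image belongs to $\cC$.
\end{lem}
\begin{proof}
We check the relations of Lemma \ref{lem:pres}, and we only need to consider vertices of $S$. Relation (R1) is immediate. If $w\in\st(v)$, the two automorphisms in (R2) fix $v$ and $w$, and they conjugate each vertex by a power of $v$ and of $w$, respectively. So they commute. For (R3), let $Y\neq Y'$ be non-dominant components of the non-adjacent vertices $v$ and $w$.

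Suppose first that $v,w\in L_i$. If $Y=X_{i+1}$, then $\pi_k(c^v_Y)=\ad(v)^{-1}$, and this commutes with $\pi_k(c^w_{Y'})$ because the latter fixes $v$. The case $Y'=X_{i+1}$ is symmetric. In the remaining cases, $Y$ and $Y'$ are disjoint by Lemma \ref{lem:comp} ii). The two automorphisms then conjugate disjoint sets of vertices that contain neither $v$ nor $w$, so they commute.

Suppose next that $v\in L_i$ and $w\in L_j$ with $i\neq j$. At most one of $Y,Y'$ is the third member of the triad, so we may assume $Y\subseteq X_i$. Then $\pi_k(c^v_Y)$ is an automorphism of $A_{L_i}$ extended by the identity. On the other hand, $\pi_k(c^w_{Y'})$ preserves $A_{S-L_i}$ and conjugates all of $L_i$ by one power of $w$. Again they commute. So $\pi_k$ is a homomorphism.

If $v\in L_i$ and $Y\subseteq X_i$ is a component of $v$ that meets $L_i$, then $Y\to X_{i+1}$, so $Y$ is in a later step. Hence $\pi_k$ kills $M_{k-1}$.

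Finally, by (R1) the image of $\pi_k$ lies in the group $H$ generated by $\Inn(A_S)$ and the automorphisms in the third line of (\ref{eq:triad}). The latter preserve each free factor $A_{L_i}$. Let $S'\subseteq S$ be a subset that does not span a complete graph. If $S'$ meets $L_i$ and is not contained in it, then
$$S'=(S'\cap L_i)\sqcup\emptyset\sqcup(S'-L_i)$$
is an $H_{S'}$-invariant splitting. Otherwise $S'\subseteq L_i\subseteq S(X_{i+1})$ for some $i$. In that case $H_{S'}\leq P_{S'}$, and Lemmas \ref{lem:SX} and \ref{lem:splitting} give an invariant splitting. Therefore $H\in\cC$ by Proposition \ref{prop:induction}.
\end{proof}

\subsection{The embedding}

\begin{prop}\label{prop:outer}
The homomorphism $(\alpha,\pi_1,\ldots,\pi_\ell)$ is injective. In particular, if $\G$ has no McCool triple, then $\POut(A_\G)\in\cC$.
\end{prop}
\begin{proof}
Let $g\in M_k$ with $\alpha(g)=0$ and $\pi_k(g)=1$. It is enough to prove that $g\in M_{k-1}$. For a vertex $v$ that has components in $\Omega_k$, let $d_v$ be the product of the corresponding generators $c^v_X$. We first show that
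\begin{equation}\label{eq:reduced}
g\equiv\prod_vd_v^{m_v}\pmod{M_{k-1}}
\end{equation}
for some integers $m_v$, where each vertex occurs at most once.

If $\Omega_k=\{X\}$, then $v\mapsto(c^v_X)^{-1}$ defines a homomorphism $t:A_{S(X)}\to G$. By Lemma \ref{lem:normal}, $g\equiv t(a)$ modulo $M_{k-1}$ for some $a$. By Lemma \ref{lem:single}, $1=\pi_k(g)=\ad(a)$. So $a$ is central, hence a product of powers of distinct vertices, and we get (\ref{eq:reduced}).

Let $\Omega_k$ be a triad. For $v\in L_i$ put $t_v=c^v_{X_{i+1}}$, so that $d_v=t_v\,c^v_{X_{i+2}}$. The group $M_k$ is generated modulo $M_{k-1}$ by the $t_v$ and the $d_v$. These satisfy the following relations.
\begin{itemize}
\item If $v,w\in L_i$, then $c^v_{X_{i+2}}$ commutes with $t_w$ by (R2) or (R3). Hence $d_vt_wd_v^{-1}=t_vt_wt_v^{-1}$.
\item If $v\in L_i$ and $w\in L_j$ with $i\neq j$, then $d_v$ commutes with $t_w$ and $d_w$. Indeed, by (R1) the element $d_v^{-1}$ is the product of the $c^v_Y$ with $Y\subseteq X_i$, and these $Y$ are subordinate with respect to $w$.
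\end{itemize}
Let $t:A_S\to G$ and $\delta_i:A_{L_i}\to G$ be the homomorphisms given by $v\mapsto t_v^{-1}$ and $v\mapsto d_v^{-1}$. The relations show that the images of the $\delta_i$ commute with each other and normalize the image of $t$. So
$$g\equiv t(a)\,\delta_1(a_1)\,\delta_2(a_2)\,\delta_3(a_3)\pmod{M_{k-1}}$$
with $a\in A_S$ and $a_i\in A_{L_i}$. By (\ref{eq:triad}), $\pi_k(t(a))=\ad(a)$, while $\pi_k(\delta_i(a_i))$ conjugates $A_{L_i}$ by $a_i$ and fixes the other two factors. Thus $\pi_k(g)$ acts on $A_{L_i}$ as conjugation by $aa_i$, and $aa_i$ centralizes $A_{L_i}$. The centralizer of a non-trivial free factor is contained in that factor. It follows that $a$ lies in all three factors, so $a=1$ and each $a_i$ is central in $A_{L_i}$. This gives (\ref{eq:reduced}) in this case too.

Now we use that $\alpha(g)=0$. Suppose $m_v\neq0$. By (\ref{eq:reduced}), the element $m_v\,\alpha(d_v)\in T_v$ is a combination of those $e_Y$ with $Y$ in an earlier step. The only relation in $T_v$ is that the sum of all the $e_Y$ vanishes. Comparing coefficients, we see that every component of $v$ outside $\Omega_k$ is in an earlier step. Then $d_v\in M_{k-1}$ by (R1). Hence $g\in M_{k-1}$.

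The last assertion follows from Lemmas \ref{lem:single} and \ref{lem:triad}.
\end{proof}

\section{The McCool group and the proofs of the main theorems}\label{sec:McCool}

Let $P=\PAut(F_3)$, where $F_3$ has basis $x_1,x_2,x_3$. Denote by $\gamma_{ij}$ the automorphism that conjugates $x_i$ by $x_j$. By \cite{McC}, or by Theorem \ref{teo:KP}, the group $P$ is generated by the $\gamma_{ij}$ with defining relations
\begin{equation}\label{eq:McCool}
[\gamma_{ij},\gamma_{kj}]=1,\qquad[\gamma_{ij}\gamma_{kj},\gamma_{ik}]=1,\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}

\begin{lem}\label{lem:contains}
If $\G$ has a SIL triple, then $P$ embeds in $\PAut(A_\G)$. If it has a McCool triple, then $P$ embeds in $\POut(A_\G)$.
\end{lem}
\begin{proof}
Let $v_1,v_2,v_3$ be centers of $Z$ that lie in different connected components $X_1,X_2,X_3$ of $\G-Z$. For $\{i,j,k\}=\{1,2,3\}$, the set $X_i$ is shared by $v_j$ and $v_k$, and $X_k$ is the dominant component of $v_j$ with respect to $v_k$. By Theorem \ref{teo:KP}, the partial conjugations $C^{v_j}_{X_i}$ satisfy (\ref{eq:McCool}). This gives a homomorphism $P\to\PAut(A_\G)$, and the projection to $S=\{v_1,v_2,v_3\}$ is a left inverse.

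Suppose that $y$ is a vertex in a fourth connected component of $\G-Z$. Project instead to $S\cup\{y\}$, which generates a free group. Then $P$ acts by automorphisms that fix $y$ and restrict to the standard action on $A_S$. Only the identity among them is inner.
\end{proof}

\begin{prop}\label{prop:notinC}
No group in $\cC$ contains $P$.
\end{prop}
\begin{proof}
We show that the property of not containing $P$, which $\Z$ has, is preserved by the operations that define $\cC$. This is clear for subgroups.

Identify $F=F_3$ with the normal subgroup $\Inn(F_3)$ of $P$. Its centralizer is trivial, so every non-trivial normal subgroup of $P$ meets $F$ non-trivially. Moreover, non-trivial normal subgroups of $F$ are not cyclic, and any two of them intersect non-trivially. Hence if $P$ embeds in a finite direct product, it embeds in one of the factors.

Suppose now that $P\leq(N_1*N_2)\rtimes G_0$, where neither $G_1$ nor $G_2$ contains $P$. Then $P$ does not embed in $G_0$, so $K=F\cap(N_1*N_2)$ is a non-trivial normal subgroup of $P$. Let $\mathcal T$ be the Bass--Serre tree of $G_1*_{G_0}G_2$. The group $K$ acts freely on its edges. We write $\lambda(g)$ for the translation length of $g$ and $\Min(g)$ for its axis or fixed subtree. Recall from \cite{CM} that
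\begin{equation}\label{eq:length}
\lambda(gh)=\lambda(g)+\lambda(h)+2\,d(\Min(g),\Min(h))
\end{equation}
whenever $\Min(g)$ and $\Min(h)$ are disjoint.

\medskip
\noindent{\bf Step 1}: No non-trivial normal subgroup of $F$ fixes an end of $\mathcal T$.

\smallskip
Otherwise its intersection with $K$ is a non-trivial normal subgroup of $F$ that fixes an end and acts freely on edges. The signed translation length towards that end is then an injective homomorphism to $\Z$, which is impossible.

\medskip
\noindent{\bf Step 2}: If $h\in\langle x_i,x_j\rangle$ is hyperbolic, then $\langle x_i,x_j\rangle$ fixes the attracting end $\xi^+$ of $h$.

\smallskip
Let $y$ be the third generator and assume that some $g\in\langle x_i,x_j\rangle$ does not fix $\xi^+$. For every $f\in\langle x_i,x_j\rangle$, the automorphism that fixes $x_i,x_j$ and conjugates $y$ by $f$ belongs to $P$. Therefore $fyf^{-1}g$ and $yg$ are conjugate in $P$. In particular, for $y'=fyf^{-1}$, the number $\lambda(h^my'h^{-m}g)$ does not depend on $m$.

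The projection of $\Min(g)$ to the axis of $h$ is bounded in the direction of $\xi^+$. If $y'$ did not fix the repelling end $\xi^-$, the projection of $\Min(y')$ would be bounded in the direction of $\xi^-$. The distance from $h^m\Min(y')$ to $\Min(g)$ would then tend to infinity with $m$, contradicting (\ref{eq:length}). So all the elements $fyf^{-1}$ fix $\xi^-$. They generate the normal closure of $y$ in $F$, and this contradicts Step 1.

\medskip
\noindent{\bf Step 3}: End of the proof.

\smallskip
If some $x_i$ were hyperbolic, Step 2 would show that $F$ fixes its attracting end, against Step 1. So the $x_i$ are elliptic. If the fixed subtrees of $x_i$ and $x_j$ were disjoint, then $x_ix_j$ would be hyperbolic. By Step 2, $x_i$ and $x_j$ would fix a common end and hence a common ray, which is absurd. So the three fixed subtrees meet pairwise, and therefore they have a vertex in common.

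Thus $K$ fixes a vertex. This vertex is unique because $K$ fixes no edge, so it is fixed by $P$. Then $P$ is conjugate into $G_1$ or $G_2$, a contradiction.
\end{proof}

\noindent{\sl Proof of Theorem C.} Item i) implies ii) by Proposition \ref{prop:outer}, or by Proposition \ref{prop:aut} in the case of $\PAut(A_\G)$. Item ii) implies iii) by Proposition \ref{prop:notinC}, and iii) implies i) by Lemma \ref{lem:contains}.\qed

\medskip

\noindent{\sl Proof of Theorems A and B.} Combine Theorem C with Theorem \ref{teo:linear}.\qed

\begin{nota}
Passing to subgroups of finite index does not change Theorem C. Indeed, for $m\geq1$ the powers $\gamma_{ij}^m$ satisfy (\ref{eq:McCool}) and act in the standard way on the free group $\langle x_1^m,x_2^m,x_3^m\rangle$. So they generate a copy of $P$, and every subgroup of finite index in $P$ contains such a copy.
\end{nota}

\section{Applications}\label{sec:applications}

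\subsection{Families of graphs}

Let $K_{1,r}$ denote the star with $r$ leaves.

\begin{cor}
Let $\G$ be connected.
\begin{itemize}
\item[i)] If $\G$ has no induced $K_{1,4}$, then $\POut(A_\G)$ is linear in every characteristic. This includes all graphs of maximal valence at most three.
\item[ii)] If $\G$ has no induced $K_{1,3}$, then $\PAut(A_\G)$ and $\POut(A_\G)$ are both linear in every characteristic. This includes all line graphs.
\end{itemize}
\end{cor}
\begin{proof}
Consider a SIL triple with intersection of links $Z$. As $\G$ is connected, $Z$ is not empty, and any $z\in Z$ spans a $K_{1,3}$ with the triple. If $\G-Z$ has a fourth connected component, we may choose $z$ adjacent to one of its vertices, and we get an induced $K_{1,4}$. Now apply Theorems A and B.
\end{proof}

For trees, the hypothesis in i) is exactly condition i) of Theorem C: three neighbors of a vertex of valence at least four form a McCool triple.

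\subsection{The full automorphism group}

Assume that there are no distinct vertices $v,w$ with $\lk(v)\subseteq\st(w)$. By Laurence's theorem \cite{Lau}, $\Aut(A_\G)$ is then generated by partial conjugations, inversions and graph symmetries. So $\PAut(A_\G)$ has finite index in $\Aut(A_\G)$. Inducing the representations of Theorems A and B, we obtain:

\begin{cor}
Let $\G$ be a graph such that $A_\G$ admits no transvections. Then each of the groups $\Aut(A_\G)$ and $\Out(A_\G)$ either contains $\PAut(F_3)$, or embeds in a compact Lie group and is linear in every characteristic.
\end{cor}

\end{document}
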